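\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Rk}[theorem]{Remark}
\newtheorem{conventions}[theorem]{Conventions}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fN}{\mathfrak{N}}
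\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Regularity of Hilbert-Samuel strata\\ and a sharp form of Bennett's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cossart, Piltant and Schober showed that a scheme with excellent local rings and constant Hilbert-Samuel function has a regular reduction. We prove that, on an arbitrary locally Noetherian scheme, every Hilbert-Samuel stratum whose generic tangent cone has depth zero is regular. This condition on the tangent cone cannot be weakened. On universally catenary schemes, we also find the exact number of values of the function which are needed to detect regularity. The proofs rest on a sharp refinement of Bennett's inequality which takes the multiplicity of the subscheme into account.
\end{abstract}

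\section{Introduction}

Since the work of Bennett and Hironaka \cite{B,H}, the strata of the Hilbert-Samuel function have been the place where one looks for the centers of a resolution of singularities, see \cite{CoJS}. Let $\cX$ be a locally Noetherian scheme, let $\cY\subset\cX$ be an integral closed subscheme with generic point $y$, let $x\in\cY$ and $d:=\dim\cO_{\cY,x}$. Provided that $\cY$ is regular at $x$, Bennett's criterion says that $\cX$ is normally flat along $\cY$ at $x$ if and only if
\begin{equation}\label{eq:main}
H^{(0)}_{\cO_{\cX,x}}=H^{(d)}_{\cO_{\cX,y}}.
\end{equation}
The notation is recalled in Definition~\ref{def:HS}.

Cossart, Piltant and Schober found a situation where regularity is a conclusion instead of a hypothesis. If all local rings of $\cX$ are excellent, then the Hilbert-Samuel function is locally constant exactly when $\cX_{red}$ is regular and $\cX$ is normally flat along it \cite[Theorem~1.1]{CPS}. This concerns the generic points $y$ of $\cX$.

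We remove the excellence assumption, and we determine all singularities $\cO_{\cX,y}$ for which \eqref{eq:main} forces regularity. For a local ring $B$, let $\sigma(B)$ be the least $n\geq1$ such that multiplication by a generic linear form, from degree $n-1$ to degree $n$ of $\gr B$, is not injective (Definition~\ref{def:sigma}). It is finite if and only if $\gr B$ has depth zero.

\begin{theorem}\label{th:main}
Let $\cX$ be any locally Noetherian scheme and let $\cY,y,x,d$ be as above. Assume that $\gr\cO_{\cX,y}$ has depth zero.
\begin{enumerate}
\item Equality \eqref{eq:main} holds if and only if $\cY$ is regular at $x$ and $\cX$ is normally flat along $\cY$ at $x$.
\item If $\fm_y^r=0$, then \eqref{eq:main} holds as soon as it holds in degrees $\leq r$.
\item If $\cO_{\cY,x}$ is universally catenary and \eqref{eq:main} holds in degrees $\leq\sigma(\cO_{\cX,y})$, then $\cY$ is regular at $x$.
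\item If \eqref{eq:main} holds, then $\cY$ is the whole Hilbert-Samuel stratum at $x$. That is, a generization $z$ of $x$, with $c:=\dim\cO_{\overline{\{z\}},x}$, satisfies $H^{(0)}_{\cO_{\cX,x}}=H^{(c)}_{\cO_{\cX,z}}$ if and only if $z\in\cY$.
\end{enumerate}
\end{theorem}

The assumption on $y$ holds at all generic points of $\cX$, which gives the following.

\begin{cor}\label{cor:CPS}
Let $\cX$ be any locally Noetherian scheme of finite dimension. Then $H_\cX$ is locally constant if and only if $\cX_{red}$ is regular and $\cX$ is normally flat along $\cX_{red}$.
\end{cor}

The assumption also holds at all embedded points, and at many singular points of integral schemes. For instance $\sigma(k[[t^4,t^5,t^{11}]])=2$. For a variety with this transversal singularity along $\cY$, equality in degrees $1$ and $2$ already makes $\cY$ regular.

Theorem~\ref{th:main} is optimal for every given $\cO_{\cX,y}$, up to extension of the residue field. If the depth is positive, then \eqref{eq:main} allows $\cY$ to have any multiplicity at $x$. If the depth is zero, then the bound $\sigma$ in (3) cannot be lowered (Remark~\ref{rk:optimal}). Universal catenarity cannot be dropped from (3) (Remark~\ref{rk:Nagata}).

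\smallskip

When $y$ is a generic point of $\cX$ and all degrees are available, the associativity formula bounds the multiplicity of $\cY$ at $x$. The next theorem gives such control for arbitrary $y$, degree by degree. We write $B\langle e\rangle$ for the ring obtained from a local ring $B$ by adjoining an $e$-th root of a generic element of its maximal ideal (Definition~\ref{def:sigma}).

\begin{theorem}\label{th:ineq}
Let $A$ be a Noetherian local ring and $P$ a prime ideal with $d:=\dim A/P\geq1$. Let $B:=A_P$ and let $e$ be the multiplicity of $A/P$. Consider the inequality
\begin{equation}\label{eq:ineq}
H^{(0)}_A\ \geq\ H^{(d)}_{B\langle e\rangle}.
\end{equation}
\begin{enumerate}
\item It always holds for the lexicographical ordering.
\item It holds in every degree if the completion of $A/P$ is a complete intersection at the generic points of its $d$-dimensional components. This is the case if $A/P$ is excellent, or is a quotient of a regular local ring.
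\item For every Noetherian local ring $B_0$ and all $d,e\geq1$, there is a pair $(A,P)$ as in (2) for which \eqref{eq:ineq} is an equality, and such that $A_P$ is a flat local extension of $B_0$ whose closed fibre is a field.
\end{enumerate}
\end{theorem}

With $B$ in place of $B\langle e\rangle$ and $A$ excellent, \eqref{eq:ineq} is the inequality of Bennett \cite{B}, in the form given to it by Singh \cite{S}. Earlier inequalities between higher sum transforms, and the use of complete intersection fibres, are due to Lech \cite{L}. We do not know whether the hypothesis in (2) is necessary. Removing it would answer Lech's question on Hilbert functions under localization, which Larfeldt and Lech \cite{LL} showed to be equivalent to the corresponding question for flat local extensions. (A proof of Lech's conjecture for multiplicities has been announced in \cite{O}; it is not used here.) Part (1) is what we need in order to treat arbitrary schemes in Theorem~\ref{th:main}.

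\smallskip

The proof in \cite{CPS} uses Giraud's presentations and Hironaka's characteristic polyhedra. We proceed differently, and view a subscheme of multiplicity $e$ as $e$ colliding copies of $\Spec B$. Section~2 introduces colengths of staircase ideals, which refine the Hilbert-Samuel function. In Section~3 we show that they are superadditive under collisions, and we deduce Theorem~\ref{th:ineq}. The model for this is the Horace method of Hirschowitz \cite{Hi} and the collisions of monomial schemes of Evain \cite{E}. Imperfect residue fields and mixed characteristic are handled by a construction resembling the generic links of \cite{HU}. Theorem~\ref{th:main} is proved in Section~4.

\begin{conventions}
Local rings are Noetherian. We write $\ell$, $e(\cdot)$ and $\edim$ for length, multiplicity and embedding dimension, and $[r]:=\{1,\ldots,r\}$. Ideals with exponent $\leq0$ are the unit ideal. Unless stated otherwise, functions $\N\to\N$ are compared in every degree.

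For a local ring $(A,\fm)$ and a finite set $T$ of indeterminates, we put $A(T):=A[T]_{\fm A[T]}$. An \emph{inflation} is a flat local homomorphism whose closed fibre is a field, such as $A\to A(T)$ or $A\to\widehat A$. Inflations preserve lengths and Hilbert-Samuel functions.

Two standard facts are used freely. If $\fq$ is generated by a system of parameters of a finite module $M$, then
\[
\ell(M/\fq M)\geq e(\fq;M)=\sum_{\dim A/P=\dim M}\ell(M_P)\,e(\fq;A/P),
\]
with equality if $M$ is Cohen-Macaulay \cite[\S14, \S17]{M}. If $A\to S$ is flat and local, and $f_1,\ldots,f_m$ induce a regular sequence in the closed fibre, then $S/(f)$ is flat over $A$ \cite[Corollary to Theorem~22.5]{M}.
\end{conventions}

\section{Invariants of local rings}

\begin{definition}[{cf.~\cite[Chapters 2 and 3]{CoJS}}]\label{def:HS}
For a local ring $(A,\fm)$, put
\[
H^{(0)}_A(n):=\ell(\fm^n/\fm^{n+1}),\qquad H_A^{(t+1)}(n):=\sum_{i=0}^nH_A^{(t)}(i).
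\]
For a locally Noetherian scheme $\cX$ and an integer $N\geq\dim\cX$, put $H_\cX(x):=H^{(N-c)}_{\cO_{\cX,x}}$, where $c$ is the least dimension of an irreducible component of $\Spec\cO_{\cX,x}$. We do not require $\cX$ to be catenary.

If $P\subset A=\cO_{\cX,x}$ is the ideal of $\cY$, then $\cX$ is \emph{normally flat along $\cY$ at $x$} if all $P^n/P^{n+1}$ are free over $A/P$.
\end{definition}

For $a\in\fm$, the kernel and cokernel of $a\colon A/\fm^n\to A/\fm^{n+1}$ give Singh's formula \cite{S}:
\begin{equation}\label{eq:Singh}
H^{(0)}_A(n)=H^{(1)}_{A/(a)}(n)-\ell\big((\fm^{n+1}:a)/\fm^n\big).
\end{equation}
By iteration,
\begin{equation}\label{eq:cut}
H^{(0)}_A\leq H^{(t)}_{A/(a_1,\ldots,a_t)}\qquad\text{for }a_1,\ldots,a_t\in\fm.
\end{equation}

\begin{definition}\label{def:sigma}
Let $(B,\fn)$ be a local ring with $\fn=(b_1,\ldots,b_m)$. We call $\beta:=\sum T_ib_i\in B(T)$ the \emph{generic element} of $\fn$.
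\begin{enumerate}
\item We let $\sigma(B)$ be the least $n\geq1$ such that $\beta\colon\gr^{n-1}B(T)\to\gr^nB(T)$ is not injective, and $\sigma(B):=\infty$ if there is none.
\item For $e\geq1$, we put $B\langle e\rangle:=B(T)[Z]/(Z^e-\beta)$.
\item Let $E=\{h_0>\cdots>h_{s-1}\}$ be a finite, possibly empty, set of positive integers, and put $h_q:=0$ for $q\geq s$. For $b\in\fn$, we define
\[
J_E(b):=\sum_{q\geq0}b^q\fn^{h_q},\qquad \lambda_E(B):=\ell\big(B(T)/J_E(\beta)\big).
\]
\end{enumerate}
\end{definition}

In each degree, $\beta$ has maximal rank among the linear forms with coefficients in any extension of $B/\fn$. So $\sigma(B)$ does not depend on the generators, is invariant under inflation, and is finite exactly when $\gr B$ has depth zero. If $\fn^r=0$, then $\sigma(B)\leq r$. Also, $\sigma(B)=1$ if and only if $B$ is a field.

The following properties are immediate; in the second one $E\neq\emptyset$.
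\begin{equation}\label{eq:J}
\begin{gathered}
J_{[r]}(b)=\fn^r,\qquad J_E(b)=\fn^{h_0}+b\,J_{E\setminus\{h_0\}}(b),\\
J_{E'}(b)\subset J_E(b)\subset\fn^{|E|}\quad\text{for }E\subset E'.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:generic}
If $B\to C$ is an inflation and $c\in\fn C$, then $\ell(C/J_E(c))\geq\lambda_E(B)$. In particular, $\lambda_E(B)$ does not depend on the generators and is invariant under inflation.
\end{lem}

\begin{proof}
We may assume $E\neq\emptyset$. Write $c=\sum t_ib_i$ with $t_i\in C$. Put $R:=C[T]_{(\fn,T-t)}$ and $M:=R/\sum_q\beta^q\fn^{h_q}R$. The support of $M$ is $V(\fp)$, where $\fp:=\fn R$, and $T-t$ is a regular system of parameters of $R/\fp$. Hence
\[
\ell(C/J_E(c))=\ell(M/(T-t)M)\geq e(T-t;M)=\ell(M_\fp).
\]
The last number is $\lambda_E(B)$, since $R_\fp=C(T)$ is an inflation of $B(T)$.
\end{proof}

\begin{lem}\label{lem:root}
Let $B$ be a local ring and $\sigma:=\sigma(B)$.
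\begin{enumerate}
\item For $r\geq1$ and $E_j:=\{h\in[r]\mid h\equiv r-j \bmod e\}$, we have
\[
H^{(1)}_{B\langle e\rangle}(r-1)=\sum_{j=0}^{e-1}\lambda_{E_j}(B).
\]
\item Let $e\geq2$. Then $H^{(0)}_{B\langle e\rangle}(n)=H^{(0)}_B(n)$ for $n<\sigma$. If $\sigma$ is finite, then $H^{(0)}_{B\langle e\rangle}(\sigma)>H^{(0)}_B(\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\fn$ for the maximal ideal of $B(T)$ and $\fN=(\fn,Z)$ for that of $B\langle e\rangle$. Put $K_i:=\sum_{q\geq0}\beta^q\fn^{i-eq}$. As a $B(T)$-module,
\[
\fN^r=\sum_{i\geq0}\fn^{r-i}Z^i=\bigoplus_{j=0}^{e-1}K_{r-j}Z^j .
\]
Since $K_{r-j}=J_{E_j}(\beta)$, this proves (1).

For (2), we apply \eqref{eq:Singh} to $\beta\in B(T)$ and to $Z\in B\langle e\rangle$. The two quotient rings are the same. By definition of $\sigma$, the equality $(\fn^{n+1}:\beta)=\fn^n$ holds for $n<\sigma$ and fails for $n=\sigma$. It therefore suffices to show that $(\fN^{n+1}:Z)=\fN^n$ for all integers $1\leq n\leq\sigma$.

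Let $a=\sum_{j<e}a_jZ^j$ satisfy $Za\in\fN^{n+1}$. Then $a_j\in K_{n-j}$ for $j<e-1$, and
\[
\beta a_{e-1}\in K_{n+1}=\fn^{n+1}+\beta K_{n+1-e}.
\]
Since $e\geq2$, we have $(\fn^{n+1}:\beta)\subset(\fn^n:\beta)=\fn^{n-1}\subset K_{n+1-e}$. Thus $a_{e-1}\in K_{n+1-e}$ and $a\in\fN^n$.
\end{proof}

\begin{definition}\label{def:dom}
Let $C,B_1,\ldots,B_e$ be local rings. We write $C\succeq[B_1]+\cdots+[B_e]$ if
\[
\lambda_{E_1\cup\cdots\cup E_e}(C)\geq\lambda_{E_1}(B_1)+\cdots+\lambda_{E_e}(B_e)
\]
for all pairwise disjoint finite sets $E_1,\ldots,E_e$ of positive integers.
\end{definition}

This relation is unchanged if any of the rings is replaced by an inflation. Terms may be omitted on the right, as $\lambda_\emptyset=0$. The relation is transitive: if $C\succeq\sum_i[B_i]$ and $B_i\succeq\sum_j[B_{ij}]$ for all $i$, then $C\succeq\sum_{i,j}[B_{ij}]$. Finally, by Lemma~\ref{lem:root}(1),
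\begin{equation}\label{eq:domH}
C\succeq e[B]\quad\Longrightarrow\quad H^{(1)}_C\geq H^{(1)}_{B\langle e\rangle}\ \text{ and }\ H^{(1)}_C\geq H^{(1)}_B .
\end{equation}

\section{Collisions and their application to Bennett's inequality}

The main result of this section is the following.

\begin{theorem}\label{th:collision}
Let $A$ be an excellent local ring of dimension one with minimal primes $P_1,\ldots,P_s$, and let $u$ be a parameter of $A$. Put $B_i:=A_{P_i}$ and $e_i:=\ell(A/(P_i,u))$. Then
\[
A/(u)\succeq e_1[B_1]+\cdots+e_s[B_s].
\]
\end{theorem}

We begin with an interpolation statement, proved by the Horace method.

\begin{lem}\label{lem:Horace}
Let $k$ be a field, and let $p_1,\ldots,p_s$ be rational points of $\Spec k[X,Y_1,\ldots,Y_m]$ with pairwise distinct $X$-coordinates $c_1,\ldots,c_s$. Let $E_1,\ldots,E_s\subset[h]$ be pairwise disjoint. Then the polynomials of degree $<h$ map onto $\prod_i\cO_{p_i}/J_{E_i}(X-c_i)$.
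\end{lem}

\begin{proof}
By \eqref{eq:J} we may enlarge $E_1$ and assume that the $E_i$ partition $[h]$. After translating $p_i$ to the origin, $J_{E_i}(X)$ is the monomial ideal whose monomials are the $X^qY^\alpha$ with $|\alpha|\geq h_q$, where $E_i=\{h_0>h_1>\cdots\}$. Its colength is $\sum_{a\in E_i}\dim k[Y]_{<a}$. These colengths add up to $\dim k[X,Y]_{<h}$, so it suffices to prove injectivity.

We use induction on $h$, the case $h=0$ being trivial. Let $f$ be in the kernel, and let $h\in E_i$. The restriction of $f$ to the hyperplane $X=c_i$ has degree $<h$ and order $\geq h$ at $p_i$, so it is zero. Thus $f=(X-c_i)g$ with $\deg g<h-1$. By the monomial description, $g\in J_{E_i\setminus\{h\}}(X-c_i)$ at $p_i$. For $j\neq i$ we have $g\in J_{E_j}(X-c_j)$ at $p_j$, because $X-c_i$ is a unit there. By induction, $g=0$.
\end{proof}

\begin{lem}\label{lem:split}
Theorem~\ref{th:collision} holds if $e_1=\cdots=e_s=1$.
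\end{lem}

\begin{proof}
Let $\fm$ be the maximal ideal and $k$ the residue field. Each $A/P_i$ is a discrete valuation ring with uniformizer $u$. For $i\neq j$, put $\delta_{ij}:=\ell(A/(P_i+P_j))\geq1$, so that $P_i+P_j=P_i+(u^{\delta_{ij}})$. We have $P_i+(u^n)=P_j+(u^n)$ if and only if $n\leq\delta_{ij}$. Hence, for distinct indices,
\begin{equation}\label{eq:ultra}
\delta_{ii'}\geq\min(\delta_{ij},\delta_{i'j}).
\end{equation}
Call a family $(x_1,\ldots,x_s)$ \emph{adapted} if $x_i\in P_i$ and $(x_i-x_j)=(u^{\delta_{ij}})$ for all $i\neq j$. In particular, the $x_i$ are then congruent to each other modulo $u$.

\begin{claim}\label{cl:limit}
Let $(x_i)$ be adapted, and let $E_1,\ldots,E_s$ be pairwise disjoint with union $E$. Let $I$ be the kernel of $A\to\prod_iB_i/J_{E_i}(x_i)$. Then the ideal $J_E(x_1)$ of $A$ is contained in $I+(u)$.
\end{claim}

\begin{proof}
We use induction on $\delta:=\max\delta_{ij}$, with $\delta:=0$ if $s=1$. For $s=1$, the claim follows from $\fm=P_1+(u)$. Let $s\geq2$ and $E\neq\emptyset$. We first prove that
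\begin{equation}\label{eq:top}
\fm^h\subset I+(u),\qquad h:=\max E.
\end{equation}

Consider the blowing up $A':=A[\fm/u]\subset A[1/u]=\prod B_i$. For each $i$ we have $A'=A[P_i/u]$. So the minimal primes of $A'$ are the $P_i':=(P_i/u)A'$, with $A'/P'_i=A/P_i$ and $A'_{P_i'}=B_i$. In particular, $A'$ is finite over $A$. Its maximal ideals are the $\fm_i:=P_i'+(u)$, and they have residue field $k$.

We have $P_i'+P_j'=P_i'+(u^{\delta_{ij}-1})$. Thus, for $i\neq j$, $\fm_i=\fm_j$ if and only if $\delta_{ij}\geq2$. Each local ring $A'_{\fm_i}$ satisfies our hypotheses with a smaller $\delta$, and the elements $x_j/u$ with $\fm_j=\fm_i$ form an adapted family in it. Let $I'$ be the kernel of $A'\to\prod B_j/J_{E_j}(x_j)$. Since $J_{E_j}(x_j/u)=J_{E_j}(x_j)$ in $B_j$, induction gives
\begin{equation}\label{eq:ind}
J_{F_i}(x_i/u)\subset(I',u)A'_{\fm_i},\qquad F_i:=\bigcup_{\fm_j=\fm_i}E_j .
\end{equation}

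Let $y_1,\ldots,y_m$ generate $\fm$. Present $A'/(u)$ as a quotient of $k[X,Y]$ by $X\mapsto x_1/u$ and $Y_\nu\mapsto y_\nu/u$. Let $c_i\in k$ be the residue of $(x_1-x_i)/u$. Then $X-c_i$ maps to $x_i/u\in\fm_i$, so $c_i$ is the $X$-coordinate of the rational point $\fm_i$. As $(x_i)$ is adapted, distinct points have distinct $X$-coordinates. Lemma~\ref{lem:Horace} and \eqref{eq:ind} now give
\[
A'=u^{1-h}\fm^{h-1}+I'+uA'.
\]
By Nakayama's lemma over $A$, the term $uA'$ can be dropped. For $a\in\fm^h$, there is therefore $b\in\fm^{h-1}$ with $a/u^h-b/u^{h-1}\in I'$. Then $a-ub\in I$, which proves \eqref{eq:top}.

Now write $E=\{h_0>h_1>\cdots\}$ and let $I_q$ be the ideal attached to the sets $E_i\cap[h_q]$. So $I_0=I$, and $I_q=A$ when $h_q=0$. Applied to these sets, \eqref{eq:top} gives $\fm^{h_q}\subset I_q+(u)$. If $h_q\in E_i$, then $x_iI_{q+1}\subset I_q$ by \eqref{eq:J}, and hence $x_1I_{q+1}\subset I_q+(u)$. It follows that $x_1^q\fm^{h_q}\subset I+(u)$ for all $q$.
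\end{proof}

\noindent\textbf{\emph{End of the proof of Lemma~\ref{lem:split}.}}
Let $b_1,\ldots,b_m$ generate $\fm$, with generic element $\beta$. We construct an adapted family in $A(T)$ which is congruent to $\beta$ modulo $u$.

Choose $b_{\nu i}\in P_i$ with $b_{\nu i}\equiv b_\nu \bmod u$. Since $P_i\cap(u)=uP_i$, these elements generate $P_i$. Hence $\beta_i:=\sum_\nu T_\nu b_{\nu i}$ has valuation exactly $\delta_{ij}$ in $(A/P_j)(T)$, for $j\neq i$. The same is true of every element of $P_iA(T)$ congruent to $\beta$ modulo $u$, because it differs from $\beta_i$ by an element of $uP_iA(T)$.

Put $x_1:=\beta_1$. Given $x_1,\ldots,x_{j-1}$, choose $i<j$ with $\delta_{ij}$ maximal, and then $x_j\in P_jA(T)$ with $x_j\equiv x_i\bmod u^{\delta_{ij}}$. By \eqref{eq:ultra} and induction, $u^{\delta_{ij}}$ divides $x_i-x_j$ for all $i\neq j$. The quotient is a unit, as the valuation in $(A/P_j)(T)$ shows. So $(x_i)$ is adapted.

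Apply Claim~\ref{cl:limit} in $A(T)$. Since $u$ is a nonzerodivisor modulo $I$, we obtain
\[
\lambda_E(A/(u))\geq\ell\big(A(T)/(I,u)\big)=\sum_i\ell\big(B_i(T)/J_{E_i}(x_i)\big)\geq\sum_i\lambda_{E_i}(B_i).
\]
The last inequality is Lemma~\ref{lem:generic}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:collision}}]
We use induction on $\sum(e_i-1)$. By Lemma~\ref{lem:split}, we may assume $e_1>1$. We construct a new pair $(A',w)$ in which a regular branch has been split off from $P_1$.

Let $V$ be the localization at a maximal ideal of the normalization of $A/P_1$. This normalization is finite. So there is a surjection $S\to V$, where $S$ is the localization of $A[W_1,\ldots,W_m]$ at a maximal ideal above $\fm$, and where $w:=W_1$ maps to a uniformizer. Let $\fP$ be the kernel. Lift a regular system of parameters of $S/(\fm,w)$ to $g_2,\ldots,g_m\in S$, and put
\[
\fq:=(w,u,g_2,\ldots,g_m),\qquad \fa:=\fq\cap\fP=(a_1,\ldots,a_t).
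\]
Then $S/\fq$ is an inflation of $A/(u)$. As $\fP+(w)$ is the maximal ideal of $S$, we have $\fq=\fa+(w)$. Define
\[
f_\mu:=\sum_\nu T_{\mu\nu}a_\nu\quad(1\leq\mu\leq m),\qquad A':=S(T)/(f_1,\ldots,f_m).
\]
The ideal $\fq/(w)$ can be generated by $m$ elements, so $(w,f)=\fq S(T)$ by Nakayama's lemma. Thus $A'/(w)$ is an inflation of $A/(u)$.

The ring $S(T)/P_iS(T)$ is Cohen-Macaulay of dimension $m+1$, with system of parameters $(w,f)$. Hence $A'/P_iA'$ is Cohen-Macaulay of dimension one, and $\ell(A'/(P_i,w))=e_i$. In particular, $A'$ is an excellent local ring of dimension one. One of its minimal primes is $\fP A'$, with quotient $V(T)$.

We check that, for every minimal prime $P'$ of $A'$, the ring $A'_{P'}$ is an inflation of some $B_i$.

Suppose first that $P'=\fP A'$. The ring $S_\fP(T)$ is flat over $B_1$, with regular closed fibre of dimension $m$. Since $\fa S_\fP=\fP S_\fP$, the $f_\mu$ induce a regular system of parameters of this fibre. So $A'_{P'}$ is an inflation of $B_1$.

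Otherwise $P'$ contains neither $\fP$ nor $\fq$, so some $a_\nu$ is invertible at $P'$. The equations $f_\mu=0$ then eliminate the variables $T_{1\nu},\ldots,T_{m\nu}$. Hence $A'_{P'}$ is a local ring of a polynomial ring over $A$. Being Artinian, it is the local ring at the extension of some $P_i$, as required.

The associativity formula for $A'/P_iA'$ now reads
\[
e_i=\sum_{P'\text{ above }P_i}\ell\big(A'/(P',w)\big).
\]
The prime $\fP A'$ contributes $1<e_1$. So these lengths have the same total for $(A',w)$ as for $(A,u)$, while $A'$ has more minimal primes. By induction, $A'/(w)\succeq\sum e_i[B_i]$, and the theorem follows.
\end{proof}

We apply Theorem~\ref{th:collision} first to flat extensions, and then to tangent cones.

\begin{prop}\label{pr:flat}
Let $(B,\fn)\to C$ be a flat local homomorphism of Artinian local rings, and let $f:=\ell(C/\fn C)$. If $C/\fn C$ is a complete intersection, or if $B$ is a field, then $C\succeq f[B]$.
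\end{prop}

\begin{proof}
If $B$ is a field, then $\lambda_E(B)=1$ for $E\neq\emptyset$, while $\lambda_E(C)\geq\min(|E|,f)$ by \eqref{eq:J}. This gives the assertion.

Let $C/\fn C$ be a complete intersection. By Cohen factorization \cite[Theorem~1.1]{AFH}, $C=S/K$, where $S$ is a complete local ring, flat over $B$, with $\overline S:=S/\fn S$ regular. Let $c:=\dim\overline S$. As $C$ is flat, $K/\fn K$ is the ideal of $C/\fn C$ in $\overline S$. So $K=(F_1,\ldots,F_c)$, where the $F_i$ form a regular sequence in $\overline S$. If $c=0$, then $C$ is an inflation of $B$. Otherwise put
\[
A:=S(T_2,\ldots,T_c)/(F_2-T_2F_1,\ldots,F_c-T_cF_1).
\]
This ring is flat over $B$, and $A/(F_1)=C(T)$. The ring $A/\fn A$ is a one-dimensional localization of the domain $\overline S[F_2/F_1,\ldots,F_c/F_1]$. So $\fn A$ is the only minimal prime of $A$, and $A_{\fn A}$ is an inflation of $B$. Apply Theorem~\ref{th:collision} with $u=F_1$.
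\end{proof}

\begin{prop}\label{pr:cone}
Let $(A,\fm,k)$ be an excellent local ring of dimension $d\geq1$. There is an Artinian local ring $D$ such that
\[
H^{(0)}_A\geq H^{(d)}_D\qquad\text{and}\qquad D\succeq\sum_{\dim A/Q=d}e(A/Q)\,[A_Q],
\]
the sum being taken over prime ideals $Q$.
\end{prop}

\begin{proof}
Replacing $A$ by $A(T)$, we may assume $k$ infinite. Let $G:=\gr A$, and let $k[U_1,\ldots,U_d]\subset G$ be a Noether normalization by linear forms. Put $K:=k(U)$ and
\[
C:=G\otimes_{k[U]}K=\prod_\fg G_\fg,
\]
where $\fg$ runs over the primes of $G$ with $\dim G/\fg=d$. Let $n_\fg$ be the degree over $K$ of the residue field of $G_\fg$. Let $C_j\subset C$ be the $K$-span of the image of $G_0+\cdots+G_j$, and put
\[
\mathcal S:=\bigoplus_{j\geq0}C_jw^j\subset C[w],\qquad D:=\mathcal S/(w)=\bigoplus_{j\geq0} C_j/C_{j-1}.
\]
Both are standard graded $K$-algebras, and $D$ is Artinian. For each $j$, choose elements of $G_j$ which give a basis of $C_j/C_{j-1}$. Taken together, they are linearly independent over $k[U]$. Hence $H_A^{(0)}\geq H_D^{(d)}$.

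The ring $\mathcal S$ is finite and free over $K[w]$, and $\mathcal S[1/w]=C[w,1/w]$. Its minimal primes thus correspond to the $\fg$. The local ring at such a prime is $G_\fg(w)$, and the quotient is free of rank $n_\fg$ over $K[w]$. Theorem~\ref{th:collision}, applied at the homogeneous maximal ideal of $\mathcal S$, gives
\begin{equation}\label{eq:c1}
D\succeq\sum_\fg n_\fg[G_\fg].
\end{equation}

Next let $\mathcal R:=A[\fm t,u]$ with $u=1/t$, so that $\mathcal R/(u)=G$. Its localization at the preimage of $\fg$ has dimension one. The minimal primes of $\mathcal R$ are the $Q^*:=QA[t,u]\cap\mathcal R$, with $Q$ minimal in $A$. They satisfy $\mathcal R_{Q^*}=A_Q(t)$ and $\mathcal R/(Q^*,u)=\gr(A/Q)$. By Theorem~\ref{th:collision} again,
\begin{equation}\label{eq:c2}
G_\fg\succeq\sum_Q\ell\big(\gr(A/Q)_\fg\big)\,[A_Q].
\end{equation}
If $\dim A/Q=d$, then $e(A/Q)$ is the rank of $\gr(A/Q)$ over $k[U]$, that is, $\sum_\fg n_\fg\,\ell(\gr(A/Q)_\fg)$. We conclude by \eqref{eq:c1}, \eqref{eq:c2} and transitivity.
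\end{proof}

The next lemma controls the formal fibres of a ring which is not excellent. It goes back to Lech \cite{L} and Vasconcelos \cite{V}, whose argument we reproduce; see also \cite[Theorem~1.1]{Br}.

\begin{lem}\label{lem:ci}
Let $(B,\fn)\to C$ be a flat local homomorphism such that $\edim C\leq\edim B+\dim C/\fn C$. Then $C/\fn C$ is a complete intersection.
\end{lem}

\begin{proof}
After completion, $C$ is a quotient of a regular local ring $R$ of dimension $\edim C$. Write $C/\fn C=R/K$ and $m:=\edim B$. Then $K$ has grade $\leq m$, and it maps onto $\fn C/\fn^2C\cong(R/K)^m$.

We show, for any local ring $R$, that a proper ideal $K$ of finite projective dimension with these two properties is generated by a regular sequence. If $K\neq0$, it contains a nonzerodivisor \cite[Theorem~19.8]{M}, so $m\geq1$. By prime avoidance, there is a nonzerodivisor $a\in K$ whose image is part of a basis of $(R/K)^m$. Then $(a)/aK\cong R/K$ is a direct summand of $K/aK$. So the complementary summand $K/(a)$ has finite projective dimension over $R/(a)$. It has grade $\leq m-1$ and maps onto $(R/K)^{m-1}$, and we conclude by induction on $m$.
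\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:ineq}}]
Let $\fn:=PB$, and let $Q$ run over the primes of $\widehat A$ containing $P$ with $\dim\widehat A/Q=d$. Each $B\to\widehat A_Q$ is flat and local, with Artinian closed fibre $\Phi_Q:=\widehat A_Q/P\widehat A_Q$. Moreover,
\begin{equation}\label{eq:e}
e=\sum_Q\ell(\Phi_Q)\,e(\widehat A/Q).
\end{equation}
For $N\geq2$, Proposition~\ref{pr:cone} applied to $\widehat A/P^N\widehat A$ gives an Artinian local ring $D_N$ with
\begin{equation}\label{eq:DN}
\begin{gathered}
H^{(0)}_A(n)\geq H^{(d)}_{D_N}(n)\quad\text{for }n<N,\\
D_N\succeq\sum_Qe(\widehat A/Q)\,[\widehat A_Q/P^N\widehat A_Q].
\end{gathered}
\end{equation}

\emph{Part (2).} Suppose that all $\Phi_Q$ are complete intersections, or that $B$ is a field. By Proposition~\ref{pr:flat} and \eqref{eq:e}, we get $D_N\succeq e[B/\fn^N]$. Replacing $B$ by $B/\fn^N$ changes neither $H^{(0)}_B$ nor $H^{(0)}_{B\langle e\rangle}$ in degrees $<N$. Since $N$ is arbitrary and $d\geq1$, \eqref{eq:domH} gives \eqref{eq:ineq} in every degree. It also gives Bennett's inequality
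\begin{equation}\label{eq:Bennett}
H_A^{(0)}\geq H_B^{(d)}.
\end{equation}
If $A/P$ is excellent, then $\Phi_Q$ is a field. If $A/P$ is a quotient of a regular local ring, then $\Phi_Q$ is the closed fibre of a flat homomorphism of regular local rings, hence a complete intersection.

\emph{Part (1).} For any $A$, \eqref{eq:DN} gives $\edim A\geq d+\edim\widehat A_Q$. By Lemma~\ref{lem:ci},
\begin{equation}\label{eq:edim}
\edim A\leq d+\edim B\ \Longrightarrow\ \text{all $\Phi_Q$ are complete intersections}.
\end{equation}
So the only case left is where $B$ is not a field and $\edim A>d+\edim B$. Then $\sigma(B)\geq2$, and $\edim B\langle e\rangle=\edim B$ by Lemma~\ref{lem:root}(2). The two sides of \eqref{eq:ineq} agree in degree $0$, and the left side is strictly larger in degree $1$.

\emph{Part (3).} Let $\beta$ be the generic element of the maximal ideal $\fn_0$ of $B_0$. Put
\begin{equation}\label{eq:example}
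A:=\Big(B_0(T)[Z,U_1,\ldots,U_d]/(Z^e-U_1^{e+1}-\beta)\Big)_{(\fn_0,Z,U)},\qquad P:=\fn_0A.
\end{equation}
Then $A/P$ is the local ring at the origin of the integral hypersurface $Z^e=U_1^{e+1}$ over a field. It is excellent, of dimension $d$ and multiplicity $e$. As $A$ is flat over $B_0$, the ring $B=A_P$ is an inflation of $B_0$. So $B\langle e\rangle$ and $B_0\langle e\rangle$ have the same Hilbert-Samuel function, by Lemma~\ref{lem:root}(1). Since $A/(U)=B_0\langle e\rangle$, \eqref{eq:cut} gives the inequality opposite to \eqref{eq:ineq}.
\end{proof}

\section{Proof of the main theorem}

Throughout this section, $(A,\fm,k)$ is a local ring, $P$ is a prime ideal, $d:=\dim A/P$, and $B:=A_P$ has maximal ideal $\fn$. Theorem~\ref{th:ineq} will show that $A/P$ has multiplicity one. Without excellence this does not yet imply regularity, because the completion may have embedded components or components of smaller dimension. These have to be excluded separately.

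We first record a degreewise version of Bennett's criterion; compare \cite{B,S2}.

\begin{lem}\label{lem:Bennett}
Assume that $A/P$ is regular, and let $r\in\N\cup\{\infty\}$. Then $H^{(0)}_A(n)=H^{(d)}_B(n)$ for all $n\leq r$ if and only if $P^n/P^{n+1}$ is free over $A/P$ for all $n\leq r$.
\end{lem}

\begin{proof}
We may assume $d\geq1$. Write $\fm=P+(u)$ with $u=(u_1,\ldots,u_d)$, and put $\mu_n:=\ell(P^n/\fm P^n)$. The module $P^n/P^{n+1}$ has rank $H_B^{(0)}(n)$, so it is free if and only if $\mu_n=H^{(0)}_B(n)$. By induction on $n\geq1$, it suffices to prove
\begin{equation}\label{eq:defect}
H^{(0)}_A(n)=H^{(d)}_B(n)+\mu_n-H_B^{(0)}(n)
\end{equation}
under the assumption that $P^j/P^{j+1}$ is free for $j<n$.

Counting generators of $\fm^n=\sum_jP^j(u)^{n-j}$ gives the inequality $\leq$. For the converse, $u$ is a regular sequence on $A/P^n$, so $(u)\cap P^n=(u)P^n$. As $\fm^{n+1}\subset P^{n+1}+(u)$, we get $P^n\cap\fm^{n+1}=\fm P^n$. Therefore
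\[
H^{(0)}_A(n)=\mu_n+H^{(0)}_{A/P^n}(n)\geq\mu_n+H^{(d)}_{B/\fn^n}(n),
\]
by \eqref{eq:Bennett} for $A/P^n$. The last expression is the right side of \eqref{eq:defect}.
\end{proof}

For a local ring $R$, let $\psi(R)$ be the least dimension of an irreducible component of $\Spec\widehat R$. By Ratliff's theorem \cite[Theorem~31.7]{M}, a universally catenary local domain has an equidimensional completion. So for excellent $R$, the number $\psi(R)$ can be computed on $\Spec R$.

\begin{lem}\label{lem:psi}
If $R\to C$ is a flat local homomorphism with Artinian closed fibre, then $\psi(R)=\psi(C)$.
\end{lem}

\begin{proof}
We may assume that both rings are complete. The minimal primes of $C$ are those of the ideals $\fp C$, with $\fp$ minimal in $R$. So it suffices to show that, if $R$ is a domain, then all components of $\Spec C$ have dimension $\dim R=\dim C$.

For a complete local ring $S$, let $\fa_i(S)$ be the annihilator of the local cohomology module $H^i_{\fm_S}(S)$. Then $\dim S/\fa_i(S)\leq i$, and $\fa_i(S)$ is contained in every associated prime $\fq$ with $\dim S/\fq=i$ \cite[Theorem~8.1.1]{BH}. For $i<\dim R$, we thus have $\fa_i(R)\neq0$. Since $H^i_{\fm_C}(C)=H^i_{\fm_R}(R)\otimes_RC$, the ideal $\fa_i(C)$ contains a nonzerodivisor. So $\Spec C$ has no component of dimension $i$.
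\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:main}, parts (1) to (3)}]
Let $A:=\cO_{\cX,x}$ and let $P$ be the ideal of $\cY$. The case $d=0$ is trivial, so let $d\geq1$. The ``if'' part of (1) is Lemma~\ref{lem:Bennett}. In the remaining assertions, we are given that
\[
H_A^{(0)}(n)=H_B^{(d)}(n)\quad\text{for all }n\leq r,
\]
where $r=\infty$ in (1), $\fn^r=0$ in (2), and $r=\sigma(B)$ in (3). In all cases $\sigma(B)$ is finite and $1\leq\sigma(B)\leq r$. We prove that $A/P$ is regular.

\smallskip
\emph{Step 1: the component of dimension $d$.} By Theorem~\ref{th:ineq}(1) and Lemma~\ref{lem:root}(2), we have $e(A/P)=1$. By \eqref{eq:e}, there is a unique prime $Q\supset P\widehat A$ with $\dim\widehat A/Q=d$. Moreover, $\widehat A_Q$ is an inflation of $B$, and $e(\widehat A/Q)=1$. A complete local domain of multiplicity one is regular \cite[Theorem~40.6]{N}. So Lemma~\ref{lem:Bennett} applies to $(\widehat A,Q)$, and $Q^n/Q^{n+1}$ is free of rank $H^{(0)}_B(n)$ for $n\leq r$. In particular, $Q$ is generated by $\edim B$ elements.

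\smallskip
\emph{Step 2: $Q$ is the only minimal prime of $P\widehat A$.} In case (3), this follows from Ratliff's theorem. In case (2), we have $Q^r=Q^{r+1}$, so $Q^r=0$. Thus in cases (1) and (2), all $Q^n/Q^{n+1}$ are free. The elements outside $Q$ are then nonzerodivisors of $\widehat A$, so every minimal prime of $\widehat A$ lies in $Q$. Since $\widehat A$ is catenary, Lemma~\ref{lem:psi} gives
\[
\psi(\widehat A)=\psi(\widehat A_Q)+d=\psi(B)+d.
\]
For any minimal prime $Q'$ of $P\widehat A$, the same lemma gives
\[
\psi(\widehat A)\leq\psi(\widehat A_{Q'})+\dim\widehat A/Q'=\psi(B)+\dim\widehat A/Q'.
\]
Hence $\dim\widehat A/Q'=d$, and $Q'=Q$.

\smallskip
\emph{Step 3: $P\widehat A$ has no embedded prime.} Let $Q'$ be an associated prime of $\widehat A/P\widehat A$, and $C:=\widehat A_{Q'}$. By flatness $Q'\cap A=P$, and by Step~2 $Q'\supset Q$. As $C/QC$ is regular, Step~1 gives
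\[
\edim C\leq\edim B+\dim C/QC=\edim B+\dim C/\fn C.
\]
By Lemma~\ref{lem:ci}, $C/\fn C$ is Cohen-Macaulay. It has depth zero, so $Q'=Q$.

\smallskip
Thus $P\widehat A$ is $Q$-primary. Since $P\widehat A_Q=Q\widehat A_Q$, we get $P\widehat A=Q$, and $A/P$ is regular. This proves (3), and (1) follows by Lemma~\ref{lem:Bennett}. In case (2), that lemma shows that $P^n/P^{n+1}$ is free for $n\leq r$, and zero for $n=r$. So $P^r=0$, normal flatness holds, and \eqref{eq:main} follows from (1).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:main}, part (4)}]
We keep the notation, now allowing $d=0$. By (1), $A/P$ is regular and all $P^n/P^{n+1}$ are free. These properties localize, so Lemma~\ref{lem:Bennett} gives the required equality for $z\in\cY$.

Suppose now that a prime $\fp\not\supset P$, with $c:=\dim A/\fp\geq1$, satisfies $H_A^{(0)}=H^{(c)}_{A_\fp}$. Choose a prime $\fp'\supset\fp\widehat A$ with $\dim\widehat A/\fp'=c$. It lies above $\fp$. By \eqref{eq:edim}, the closed fibre of $A_\fp\to\widehat A_{\fp'}$ is a complete intersection. Proposition~\ref{pr:flat}, applied modulo the powers of $\fp$, gives $H^{(1)}_{A_\fp}\leq H^{(1)}_{\widehat A_{\fp'}}$. We may therefore assume that $A$ is complete and that
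\[
H_A^{(0)}\leq H^{(c)}_{A_\fp},\qquad \fp\not\supset P.
\]
Some prime of dimension one contains $\fp$ but not $P$. Replacing $\fp$ by it and using \eqref{eq:Bennett}, we may also assume $c=1$.

Let $V$ be the normalization of $A/\fp$, and let $a\in P$ generate $PV$. Let $A'$ be the localization of $A[P/a]$ at the center of $V$. The kernel of $A'\to V$ is a prime of dimension one, with local ring $A_\fp$. The ideal $\fm A'$ is generated by $d+1$ elements. With $F:=A'/\fm A'$, \eqref{eq:Bennett} and \eqref{eq:cut} give
\[
H^{(d)}_B=H_A^{(0)}\leq H^{(1)}_{A_\fp}\leq H^{(0)}_{A'}\leq H_F^{(d+1)}.
\]

The graded $k$-algebra $\Gamma:=\bigoplus P^n/\fm P^n$ has Hilbert function $H^{(0)}_B$. The ring $F$ is the local ring of $\Proj\Gamma$ at a closed point where the class $\bar a\in\Gamma_1$ of $a$ does not vanish. Let $\Gamma'$ be the image of $\Gamma$ in $\Gamma[1/\bar a]$. This point defines a homogeneous prime of $\Gamma'$ of dimension one, whose local ring is an inflation of $F$. By \eqref{eq:Bennett} at the vertex, $H_F^{(1)}\leq H^{(0)}_{\Gamma'}$. Hence $H^{(d)}_\Gamma\leq H^{(d)}_{\Gamma'}$, which forces $\Gamma'=\Gamma$.

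So $\bar a$ is a nonzerodivisor of $\Gamma$. The maps of free $A/P$-modules
\[
a\colon P^n/P^{n+1}\longrightarrow P^{n+1}/P^{n+2}
\]
are then split injective. Localizing at $P$, we find that $\gr B$ has positive depth, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:CPS}}]
Suppose that $H_\cX$ is locally constant, and let $x\in\cX$. Choose an irreducible component $\cY$ through $x$ with $d=\dim\cO_{\cY,x}$ minimal, and let $y$ be its generic point. The equality $H_\cX(x)=H_\cX(y)$ is then equivalent to \eqref{eq:main}. By Theorem~\ref{th:main}(1), $\cY$ is regular at $x$ and all $P^n/P^{n+1}$ are free, where $P\subset\cO_{\cX,x}$ is the ideal of $\cY$. Their rank is zero for large $n$, so $P$ is nilpotent. Thus $\cY=\cX_{red}$ near $x$.

Conversely, if $\cX_{red}$ is regular, then the irreducible components of $\cX$ are open and disjoint. By normal flatness and Lemma~\ref{lem:Bennett}, $H_\cX$ is constant on each of them.
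\end{proof}

We end with the examples announced in the introduction.

\begin{Rk}\label{rk:optimal}
Let $B_0$ be any local ring, let $d\geq1$ and $e\geq2$, and take $(A,P)$ as in \eqref{eq:example}. Then $A_P$ is an inflation of $B_0$, and $A/P$ is excellent of multiplicity $e$. By Lemma~\ref{lem:root}(2), equality \eqref{eq:main} holds in all degrees $<\sigma(B_0)$. So the bound in Theorem~\ref{th:main}(3) can never be lowered. If $\gr B_0$ has positive depth, then \eqref{eq:main} holds in all degrees, although $A/P$ is singular.
\end{Rk}

\begin{Rk}\label{rk:Nagata}
Theorem~\ref{th:main}(3) is false without universal catenarity. In fact, all the degrees allowed in part (2) may be needed even when $\sigma=2$.

Nagata \cite[Appendix, Example~2]{N} constructs a regular semilocal domain $R$ over a field $k$ with exactly two maximal ideals, of heights $2$ and $1$, both with residue field $k$. For $r\geq3$, put $\widetilde A:=R[y_1,y_2]/(y_1^2,y_1y_2,y_2^r)$. Its two complete local rings are isomorphic to $S/I_1$ and $S/I_2$, where
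\[
S:=k[[u,v,y_1,y_2]],\qquad I_1:=(y_1^2,y_1y_2,y_2^r),\qquad I_2:=(y_1,u^2,uv,v^r).
\]
This gives two surjections from $\widetilde A$ onto the Artinian ring $S/(I_1+I_2)$. Let $A\subset\widetilde A$ be the subring on which they agree. It has finite codimension over $k$, so it is Noetherian by the Eakin-Nagata theorem. It is local of dimension two, and $\widehat A=S/(I_1\cap I_2)$.

The ring $A$ has a single minimal prime $P$, with
\[
B=A_P=\Frac(R)[y_1,y_2]/(y_1^2,y_1y_2,y_2^r).
\]
Thus $\sigma(B)=2$ and $\fn^r=0$. Since $(y_1^2,y_1y_2)\subset I_1\cap I_2\subset I_1$, we have $H^{(0)}_A(n)=H_B^{(2)}(n)$ for all $n<r$. But $A/P$ is not regular, because $\Spec\widehat A$ has two irreducible components.
\end{Rk}

\end{document}
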